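\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\proj}[1]{\left|#1\right\rangle\!\left\langle #1\right|}

\title{NPT States of Rank $\max(M,N)+1$ Are Distillable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Foreword}

Entangled states with a positive partial transpose (PPT) cannot be distilled \cite{HHH98}. For the remaining states, called NPT, no general test of distillability is known, and a recent preprint \cite{Faisal} shows that some of them are bound entangled as well. One would therefore like to know for which states the partial transpose does decide the matter. Low rank is among the oldest conditions of this kind.

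Consider an NPT state whose reduced states have ranks $M$ and $N$. Horodecki, Smolin, Terhal and Thapliyal \cite{HSTT} showed that it is distillable if its rank is below $\max(M,N)$. Chen and {\DJ}okovi\'c \cite{CD11} extended this to rank $\max(M,N)$. They later settled rank four \cite{CD16}, where the essential case is $M=N=3$, and found two-qutrit NPT states of rank five that resist distillation from any prescribed number of copies. Between these results lies the rank $\max(M,N)+1$ in general dimensions. It was studied by Ding and Chen \cite{DC23}, who obtained partial results and an equivalent condition for distillability. To our knowledge, the question has remained open.

We prove that \emph{every NPT state of rank $\max(M,N)+1$ is distillable from a single copy}. This is the case $k=2$ of a more general result. For $2\leqslant k<\min(M,N)$, the lowest rank of an NPT state whose partial transpose is nonnegative on all vectors of Schmidt rank at most $k$ is exactly
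\[
\max(M,N)+k .
\]
The answer is the same if the condition is imposed on any fixed number of copies. For states with finitely many product vectors in the kernel, we prove distillability up to the larger rank $M+N-2$, which is again optimal for every fixed number of copies.

The method comes from Skowronek's classification of two-qutrit PPT states of rank four \cite[Chapter 9]{Sk13}, \cite{Sk11}. There, positivity of the partial transpose is used to show that the two halves of a tangent vector to the Segre variety cannot cancel each other modulo the kernel of the state. The kernel then meets the variety transversely, and intersection theory applies. In higher dimensions transversality can fail. We show that the absence of cancellation persists, that it holds to all orders along a curve, and that it requires only undistillability from one copy.

Section \ref{secdefs} fixes the notation and Section \ref{secoutline} lists the steps of the proof. These are carried out in Sections \ref{seckernel}--\ref{secexamples} and put together in Section \ref{secmain}.

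\section{Distillability and block positivity}\label{secdefs}

Inner products are linear in the second argument, a bar denotes complex conjugation in the standard basis, and $T_2$ is the transposition of the second subsystem. We write $R(\rho)$ and $\Ker\rho$ for the range and the kernel of $\rho$. States are not normalized.

\begin{definition}
An \textbf{$M\times N$ state} is a positive semidefinite operator on $\C^M\otimes\C^N$ whose two partial traces are invertible.
\end{definition}

Every bipartite state takes this form after restriction to the supports of its reduced states.

\begin{definition}
A state $\rho$ is \textbf{$k$-copositive} if $\rho^{T_2}$ is $k$-block positive, that is, if $\ip{\psi}{\rho^{T_2}\psi}\geqslant0$ for all $\psi$ of Schmidt rank at most $k$. It is \textbf{$n$-distillable} if $\rho^{\otimes n}$, as a state on $(\C^M)^{\otimes n}\otimes(\C^N)^{\otimes n}$, is not $2$-copositive.
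\end{definition}

A state is distillable if and only if it is $n$-distillable for some $n$ \cite{HHH98,DSSTT}. For $k\geqslant\min(M,N)$, being $k$-copositive is the same as being PPT. All these notions are symmetric in the two subsystems, because the two partial transposes of $\rho$ are complex conjugates of each other.

With an $M\times N$ state $\rho$ we associate the bilinear map
\[
B:\C^M\times\C^N\to R(\rho),\qquad B(x,y)=\rho^{1/2}(x\otimes y).
\]
Thus $B(x,y)=0$ means that $x\otimes y\in\Ker\rho$. The partial traces are invertible precisely when $B(x,\cdot)\neq0$ for all $x\neq0$ and $B(\cdot,y)\neq0$ for all $y\neq0$. The partial transpose is described by
\begin{equation}\label{eqPT}
\ip{x\otimes\bar y}{\rho^{T_2}(x'\otimes\bar y')}=\ip{B(x,y')}{B(x',y)}.
\end{equation}

Nonzero product vectors, taken up to scalars, form the Segre variety $\Sigma\cong\PP^{M-1}\times\PP^{N-1}$, of dimension $M+N-2$. We use two standard facts from algebraic geometry \cite{Hartshorne}.
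\begin{enumerate}[(a)]
\item If an irreducible projective variety of dimension $d$ is intersected with a linear subspace of codimension $c\leqslant d$, the intersection is nonempty and each of its components has dimension at least $d-c$.
\item Every point of an irreducible projective variety of positive dimension lies on an irreducible projective curve in that variety. Such a curve is the image of a compact connected Riemann surface, its normalization, under a holomorphic map.
\end{enumerate}

\section{Outline of the proof}\label{secoutline}

In the first four steps below, $\rho$ is a $2$-copositive $M\times N$ state of rank $r$.
\begin{enumerate}
\item If a curve of product vectors touches $\Ker\rho$ to a certain order, then all the product vectors in its Taylor expansion below that order lie in $\Ker\rho$ separately.
\item If $r\leqslant M+N-2$, the second factors of the product vectors in $\Ker\rho$ span $\C^N$. Otherwise, step 1 would give a nonconstant holomorphic function on a compact Riemann surface.
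\item The partial conjugates of these product vectors lie in $\Ker\rho^{T_2}$. They allow us to remove a dimension from the first subsystem without losing any value of the quadratic form of $\rho^{T_2}$. This can be repeated until at most $r-N+1$ dimensions remain.
\item If $\Ker\rho$ meets $\Sigma$ transversely at some point, then $\rho$ is PPT.
\item One explicit family of states shows that the resulting bounds are optimal.
\end{enumerate}

\section{Product vectors in the kernel of an undistillable state}\label{seckernel}

For PPT states, our first lemma is the starting point of \cite[Section 9.4]{Sk13}; see also \cite{HHMS}. Its proof involves only two product vectors at a time. The same $2\times2$ argument serves as a test of distillability in \cite{CD11}.

\begin{lemma}\label{lemorth}
Let $\rho$ be $2$-copositive and let $B(x,y)=0$. Then $x\otimes\bar y\in\Ker\rho^{T_2}$, and
\begin{equation}\label{eqorth}
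\ip{B(x,y')}{B(x',y)}=0\qquad\text{for all }x',y'.
\end{equation}
\begin{proof}
The Hermitian form of $\rho^{T_2}$ is positive semidefinite on the span of $x\otimes\bar y$ and $x'\otimes\bar y'$. By \eqref{eqPT}, its value at $x\otimes\bar y$ is $\|B(x,y)\|^2=0$. The Cauchy--Schwarz inequality shows that both sides of \eqref{eqPT} vanish, which gives \eqref{eqorth}. Since the vectors $x'\otimes\bar y'$ span the whole space, it also gives $\rho^{T_2}(x\otimes\bar y)=0$.
\end{proof}
\end{lemma}

By \eqref{eqorth}, a tangent vector $x\otimes y'+x'\otimes y$ belongs to $\Ker\rho$ only if both of its terms do. The corresponding statement is true in every order.

\begin{lemma}\label{lemjets}
Let $\rho$ be $2$-copositive, and let $x(t)=\sum_{i\geqslant0}x_it^i$ and $y(t)=\sum_{j\geqslant0}y_jt^j$ be power series with coefficients in $\C^M$ and $\C^N$. If $B(x(t),y(t))$ is divisible by $t^p$, then
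\[
B(x_i,y_j)=0\qquad\text{whenever }i+j<p.
\]
\begin{proof}
We use induction on $s=i+j$. Let $s<p$ and assume the assertion for all smaller sums. The coefficient of $t^s$ gives
\begin{equation}\label{eqcoeff}
\sum_{i=0}^sB(x_i,y_{s-i})=0 .
\end{equation}
For $0\leqslant i<l\leqslant s$ we have $i+(s-l)<s$, so $B(x_i,y_{s-l})=0$. Lemma \ref{lemorth}, applied to this pair, shows that $B(x_i,y_{s-i})$ is orthogonal to $B(x_l,y_{s-l})$. The terms of \eqref{eqcoeff} are thus pairwise orthogonal, and each of them vanishes.
\end{proof}
\end{lemma}

We also need a vector $x$ that does not occur in any product vector of the kernel. The argument below is the one Moore used for flat bilinear forms in differential geometry \cite{Moore}.

\begin{lemma}\label{leminj}
If $\rho$ is a $2$-copositive $M\times N$ state of rank $r$, then $B(x_*,\cdot)$ is injective for some $x_*\in\C^M$. In particular, $r\geqslant N$.
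\begin{proof}
Choose $x_*$ such that the rank $q$ of $B(x_*,\cdot)$ is maximal, and let $B(x_*,y_1),\ldots,B(x_*,y_q)$ be independent. Suppose that $B(x_*,y)=0$ with $y\neq0$. There is an $x'$ with $B(x',y)\neq0$, and by \eqref{eqorth} this vector is orthogonal to all the $B(x_*,y_i)$. Hence, for small $t\neq0$, the $q+1$ vectors
\[
B(x_*+tx',y_1),\ \ldots,\ B(x_*+tx',y_q),\qquad t^{-1}B(x_*+tx',y)=B(x',y)
\]
are independent. This contradicts the maximality of $q$.
\end{proof}
\end{lemma}

\section{Product vectors in the kernel must span the local space}\label{secspan}

When $r\leqslant M+N-2$, fact (a) provides a product vector in $\Ker\rho$. In the transverse case, Bezout's theorem tells us how many there are, and this is how they are found in \cite{Sk13,CD13}. We make no transversality assumption. Instead, we enlarge the kernel by one dimension, so that it cuts a curve out of $\Sigma$.

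\begin{proposition}\label{propspan}
Let $\rho$ be a $2$-copositive $M\times N$ state of rank $r\leqslant M+N-2$. Then the set
\[
Y=\left\{y\in\C^N\;:\;B(x,y)=0\text{ for some }x\neq0\right\}
\]
spans $\C^N$.
\begin{proof}
Suppose that a nonzero linear functional $\eta$ vanishes on $Y$. Take $x_*$ from Lemma \ref{leminj} and $y_*$ with $\eta(y_*)=1$. Put
\[
e=B(x_*,y_*)\neq0,\qquad\lambda(x,y)=\ip{e}{B(x,y)}/\|e\|^2 .
\]
The form $\lambda$ is bilinear, and $\lambda(x_*,y_*)=1$.

The subspace $\Ker\rho+\C\,x_*\otimes y_*$ has codimension $r-1\leqslant M+N-3$. By (a) and (b), its intersection with $\Sigma$ contains an irreducible curve $C$ through the point $([x_*],[y_*])$. On this curve,
\begin{equation}\label{eqoncurve}
B(x,y)=\lambda(x,y)\,e .
\end{equation}
Let $\widetilde C$ be the normalization of $C$. Since $\lambda$ does not vanish identically on $C$, it has finitely many zeros on $\widetilde C$. The expression
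\[
F=\frac{\eta(y)}{\lambda(x,y)}\,x
\]
does not change when $x$ or $y$ is rescaled, so it defines a meromorphic function on $\widetilde C$ with values in $\C^M$.

We claim that $F$ has no poles. Near any point of $\widetilde C$, choose a local coordinate $t$ and holomorphic representatives $x(t)=\sum x_it^i$ and $y(t)=\sum y_jt^j$ with $x_0\neq0$ and $y_0\neq0$. Let $p$ be the order of vanishing of $\lambda(x(t),y(t))$ at $t=0$. By \eqref{eqoncurve}, the series $B(x(t),y(t))$ is divisible by $t^p$. Lemma \ref{lemjets} gives $B(x_0,y_j)=0$ for all $j<p$. These $y_j$ belong to $Y$, so $\eta(y(t))$ is divisible by $t^p$. This proves the claim.

As $\widetilde C$ is compact and connected, $F$ is constant. Evaluation over the point $([x_*],[y_*])$ gives $F=x_*$. Therefore $[x]=[x_*]$ at every point of $C$ where $\lambda\neq0$. At such a point, \eqref{eqoncurve} says that $B(x_*,y)$ is a multiple of $B(x_*,y_*)$, and injectivity gives $[y]=[y_*]$. Thus $C$ is a finite set, which is impossible for a curve.
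\end{proof}
\end{proposition}

\section{Reduction of a local dimension}\label{secreduction}

We now transfer the information about $\Ker\rho$ to the partial transpose. This is step 3 of the outline.

\begin{proposition}\label{propreduce}
Let $\rho$ be a $2$-copositive $M\times N$ state of rank $r$. There is a subspace $V\subset\C^M$ with $\dim V\leqslant r-N+1$ such that
\begin{equation}\label{eqreduce}
V\otimes\C^N+\Ker\rho^{T_2}=\C^M\otimes\C^N .
\end{equation}
\begin{proof}
We use induction on $M$. If $M\leqslant r-N+1$, take $V=\C^M$. By Lemma \ref{leminj}, this covers the case $M=1$.

Otherwise $r\leqslant M+N-2$. Proposition \ref{propspan} gives a basis $y_1,\ldots,y_N$ of $\C^N$ and nonzero vectors $x_1,\ldots,x_N$ with $B(x_j,y_j)=0$. None of the $x_j$ is a multiple of the vector $x_*$ of Lemma \ref{leminj}. We can therefore choose a hyperplane $U\subset\C^M$ that contains $x_*$ and none of the $x_j$. For every $j$,
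\[
\C^M\otimes\bar y_j=U\otimes\bar y_j+\C\,x_j\otimes\bar y_j ,
\]
and $x_j\otimes\bar y_j\in\Ker\rho^{T_2}$ by Lemma \ref{lemorth}. Summing over $j$, we obtain
\begin{equation}\label{eqhyper}
U\otimes\C^N+\Ker\rho^{T_2}=\C^M\otimes\C^N .
\end{equation}

Let $\tau$ be the compression of $\rho$ to $U\otimes\C^N$. Its rank is at most $r$. The operator $\tau^{T_2}$ is the compression of $\rho^{T_2}$, so $\tau$ is $2$-copositive. It is an $(M-1)\times N$ state, since $B(x,\cdot)\neq0$ for all nonzero $x\in U$ and $B(x_*,y)\neq0$ for all nonzero $y$. By induction, there is a subspace $V\subset U$ with $\dim V\leqslant r-N+1$ and
\[
V\otimes\C^N+\Ker\tau^{T_2}=U\otimes\C^N .
\]
If $\psi\in\Ker\tau^{T_2}$, then $\rho^{T_2}\psi$ is orthogonal to both summands in \eqref{eqhyper}, so it vanishes. Hence $\Ker\tau^{T_2}\subset\Ker\rho^{T_2}$, and \eqref{eqreduce} follows.
\end{proof}
\end{proposition}

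The proposition yields a test of distillability that requires only counting eigenvalues.

\begin{corollary}
Let $\rho$ be an $M\times N$ state of rank $r>N$, where $M,N\geqslant2$. If $\rho^{T_2}$ has rank greater than $N(r-N+1)$, or has more than $(r-N-1)(N-2)$ negative eigenvalues, then $\rho$ is $1$-distillable.
\begin{proof}
Suppose that $\rho$ is $2$-copositive, and take $V$ as above. Enlarging $V$ if necessary, we may assume that $m=\dim V$ satisfies $2\leqslant m\leqslant r-N+1$. By \eqref{eqreduce}, $\rho^{T_2}$ has as many positive and as many negative eigenvalues as its compression to $V\otimes\C^N$. Its rank is therefore at most $mN$. A subspace of $V\otimes\C^N$ on which the form is negative definite contains no nonzero vector of Schmidt rank at most two. Such vectors form an irreducible variety of codimension $(m-2)(N-2)$. By (a), the dimension of the subspace is at most $(m-2)(N-2)$.
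\end{proof}
\end{corollary}

\section{Kernels that meet the Segre variety transversely}\label{sectransverse}

The intersection of $\Ker\rho$ with $\Sigma$ is \emph{transverse} at a product vector $x_0\otimes y_0\in\Ker\rho$ if the kernel and the tangent space $x_0\otimes\C^N+\C^M\otimes y_0$ together span $\C^M\otimes\C^N$. PPT states with transverse kernels were studied in \cite{Sk13} and, in all dimensions, in \cite{CD13}. It turns out that one transverse point makes the PPT property a consequence of $2$-copositivity.

\begin{proposition}\label{proptransverse}
If $\rho$ is $2$-copositive and $\Ker\rho$ meets $\Sigma$ transversely at some point $x_0\otimes y_0$, then $\rho$ is PPT.
\begin{proof}
Put $a(y)=B(x_0,y)$ and $b(x)=B(x,y_0)$, and let $E_a$ and $E_b$ be the images of these linear maps. They are orthogonal by Lemma \ref{lemorth}, and they span $R(\rho)$ by transversality. If $a(y)=0$, the same lemma gives $B(x,y)\perp E_a$ for every $x$. So, for fixed $x$, the $E_a$-component of $B(x,y)$ depends only on $a(y)$. The same reasoning applies to $E_b$. We can therefore write
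\[
B(x,y)=P_x\,a(y)+Q_y\,b(x),
\]
where the operators $P_x$ on $E_a$ and $Q_y$ on $E_b$ depend linearly on $x$ and $y$. Define
\begin{equation}\label{eqDelta}
\Delta(x,y)=\|P_xa(y)\|^2-\|P_x^*a(y)\|^2+\|Q_yb(x)\|^2-\|Q_y^*b(x)\|^2 .
\end{equation}

We first show that $\Delta\geqslant0$. For $u\in\C^N$ and $v\in\C^M$, let $\chi=x\otimes\bar y-x_0\otimes\bar u-v\otimes\bar y_0$. For real $t\neq0$, the vector
\[
x\otimes\bar y-t^{-1}(x_0+tv)\otimes(\bar y_0+t\bar u)=\chi-t^{-1}x_0\otimes\bar y_0-t\,v\otimes\bar u
\]
has Schmidt rank at most two. Since $x_0\otimes\bar y_0\in\Ker\rho^{T_2}$, letting $t\to0$ gives $\ip{\chi}{\rho^{T_2}\chi}\geqslant0$. We expand this with the help of \eqref{eqPT}. The term coupling $x_0\otimes\bar u$ with $v\otimes\bar y_0$ contains $B(x_0,y_0)$ and vanishes, so
\[
\|B(x,y)\|^2+\|a(u)\|^2+\|b(v)\|^2-2\operatorname{Re}\ip{a(u)}{P_x^*a(y)}-2\operatorname{Re}\ip{Q_y^*b(x)}{b(v)}\geqslant0 .
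\]
Choose $u$ and $v$ with $a(u)=P_x^*a(y)$ and $b(v)=Q_y^*b(x)$. The left-hand side then equals $\Delta(x,y)$.

Next we show that $\Delta=0$. The maps $a$ and $b$ are onto $E_a$ and $E_b$. Hence there are independent centered complex Gaussian vectors $x$ and $y$, with invertible covariances, such that $b(x)$ and $a(y)$ have identity covariance on $E_b$ and $E_a$. For fixed $x$, the first two squared norms in \eqref{eqDelta} have the same mean $\Tr(P_x^*P_x)$. For fixed $y$, the last two have the same mean $\Tr(Q_y^*Q_y)$. Thus the nonnegative continuous function $\Delta$ has mean zero with respect to a measure of full support, and it vanishes identically.

We have obtained
\[
\ip{x\otimes\bar y}{\rho^{T_2}(x\otimes\bar y)}=\|B(x,y)\|^2=\bigl\|\overline{P_x^*a(y)}\bigr\|^2+\bigl\|Q_y^*b(x)\bigr\|^2 .
\]
Both vectors on the right are linear in $x$ and antilinear in $y$. The right-hand side is therefore $\|G(x\otimes\bar y)\|^2$ for a linear map $G$. An operator is determined by its expectation values in product vectors, so $\rho^{T_2}=G^*G\geqslant0$.
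\end{proof}
\end{proposition}

\begin{corollary}\label{corfinite}
Let $\rho$ be a $2$-copositive $M\times N$ state of rank at most $M+N-2$. If $\Ker\rho$ contains finitely many product vectors up to scalars, then $\rho$ is PPT.
\begin{proof}
By (a), there is a product vector $x_0\otimes y_0$ in $\Ker\rho$. Finiteness implies that the kernels of $B(x_0,\cdot)$ and $B(\cdot,y_0)$ are $\C y_0$ and $\C x_0$. Their images have dimensions $N-1$ and $M-1$ and are orthogonal by Lemma \ref{lemorth}. They must span $R(\rho)$, so the intersection is transverse at $x_0\otimes y_0$.
\end{proof}
\end{corollary}

\section{States that attain the bounds}\label{secexamples}

To obtain examples, we subtract a small multiple of a pure product state from a PPT state, as Chen and {\DJ}okovi\'c did for two qutrits \cite{CD16}. The passage to several copies by continuity goes back to \cite{DSSTT,DCLB}. Our initial state is separable, and it is available for all dimensions and all $k$.

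Let $2\leqslant k<\min(M,N)$. Number the standard basis vectors from zero, and put
\[
d_s=\sum_{i+j=s}e_i\otimes e_j\in\C^M\otimes\C^N,\qquad s=0,\ldots,M+N-2 .
\]
For $0<\varepsilon<1$, define
\begin{equation}\label{eqfamily}
\sigma=\sum_{s=0}^{M+N-2}(1^s+2^s+\ldots+k^s)\proj{d_s},\qquad\rho_\varepsilon=\sigma-\varepsilon\proj{d_0}.
\end{equation}
For example, when $k=2$ and $M=N=3$, the five coefficients of $\rho_\varepsilon$ are $2-\varepsilon,\,3,\,5,\,9,\,17$.

With $v(z)=\sum_iz^ie_i\in\C^M$ and $w(z)=\sum_jz^je_j\in\C^N$, we have $v(z)\otimes w(z)=\sum_sz^sd_s$. Consequently,
\begin{equation}\label{eqcircles}
\sigma=\sum_{q=1}^k\int\proj{v(z)\otimes w(z)}\,d\mu_q(z),
\end{equation}
where $\mu_q$ is the uniform probability measure on the circle $|z|^2=q$. Replacing $w(z)$ by $w(\bar z)$ in \eqref{eqcircles} gives $\sigma^{T_2}$. In particular, $\sigma^{T_2}$ is positive semidefinite and its range is spanned by product vectors.

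\begin{lemma}\label{lemstrict}
For every $n\geqslant1$, the kernel of $(\sigma^{T_2})^{\otimes n}$ contains no nonzero vector of Schmidt rank at most $k$.
\begin{proof}
Consider $n=1$ first. A vector $\psi=\sum c_{ij}\,e_i\otimes e_j$ lies in $\Ker\sigma^{T_2}$ if and only if $\sum c_{ij}\bar z^iz^j$ vanishes on the $k$ circles. Separating the Fourier modes, we see that this holds if and only if
\begin{equation}\label{eqdiagonals}
g_l(t)=\sum_ic_{i,i+l}\,t^i\quad\text{vanishes at }t=1,\ldots,k\text{ for every integer }l .
\end{equation}
Suppose that $\psi\neq0$, and take the largest $l$ with $g_l\neq0$. By Descartes' rule of signs, applied to the real or the imaginary part of $g_l$, this polynomial has at least $k+1$ nonzero coefficients. The corresponding rows $i$ and columns $i+l$ form a triangular submatrix of $[c_{ij}]$ with nonzero diagonal entries. The Schmidt rank of $\psi$ is thus at least $k+1$.

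Now let $n>1$ and put $S=R(\sigma^{T_2})$. Let $\psi\perp S^{\otimes n}$ have Schmidt rank at most $k$. Contracting a copy with a product vector does not increase the Schmidt rank. If we contract the last copy with a product vector from $S$, the result is orthogonal to $S^{\otimes(n-1)}$, so it is zero by induction. Such product vectors span $S$, and hence $\psi\in(\C^M\otimes\C^N)^{\otimes(n-1)}\otimes S^\perp$. Contracting the first $n-1$ copies with standard basis vectors now gives vectors of Schmidt rank at most $k$ in $S^\perp$. All of them vanish by the case $n=1$, so $\psi=0$.
\end{proof}
\end{lemma}

\begin{proposition}\label{propfamily}
The operator $\rho_\varepsilon$ is an $M\times N$ NPT state of rank $M+N-1$ with no product vector in its kernel. Given $n$, the states $\rho_\varepsilon,\rho_\varepsilon^{\otimes2},\ldots,\rho_\varepsilon^{\otimes n}$ are $k$-copositive for all sufficiently small $\varepsilon$.
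\begin{proof}
The vectors $d_s$ are orthogonal and enter $\rho_\varepsilon$ with positive coefficients. This gives positivity and the rank. The numbers $\ip{d_s}{x\otimes y}$ are the coefficients of the product of the two polynomials with coefficient vectors $x$ and $y$. They cannot all vanish when $x$ and $y$ are nonzero. So the kernel contains no product vector, and both partial traces are invertible.

Define $c_0,\ldots,c_k$ by $\sum_ic_it^i=(t-1)\cdots(t-k)$, and let $\psi_0=\sum_ic_i\,e_i\otimes e_i$. By \eqref{eqdiagonals}, $\sigma^{T_2}\psi_0=0$. Since $d_0=e_0\otimes e_0$, we get
\[
\ip{\psi_0}{\rho_\varepsilon^{T_2}\psi_0}=-\varepsilon\,(k!)^2<0 .
\]

Finally, the unit vectors of Schmidt rank at most $k$ form a compact set. By Lemma \ref{lemstrict}, the form of $(\sigma^{T_2})^{\otimes m}$ has a positive minimum on it for each $m\leqslant n$. By continuity, the same is true of $(\rho_\varepsilon^{T_2})^{\otimes m}$ for small $\varepsilon$.
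\end{proof}
\end{proposition}

To reach the rank $\max(M,N)+k$, we enlarge the smallest member of the family by adding pure product states.

\begin{lemma}\label{lempad}
Let $\tau$ be a $d\times d$ NPT state of rank $r$, and let $d\leqslant M\leqslant N$. Then
\[
\rho=\tau+\sum_{j=d}^{N-1}\proj{e_{\min(j,M-1)}\otimes e_j}
\]
is an $M\times N$ NPT state of rank $r+N-d$. If $\tau^{\otimes m}$ is $k$-copositive for all $m\leqslant n$, then so is $\rho^{\otimes n}$.
\begin{proof}
The added vectors are orthogonal to each other and to $\C^d\otimes\C^d$, and their factors include all the new basis vectors of both subsystems. This gives the three ranks. The compression of $\rho$ to $\C^d\otimes\C^d$ is $\tau$, so $\rho$ is NPT. Up to the order of the copies, each term in the expansion of $\rho^{\otimes n}$ is a tensor product of some $\tau^{\otimes m}$ with pure product states. Each term is $k$-copositive, because local projections and contractions with product vectors do not increase the Schmidt rank.
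\end{proof}
\end{lemma}

\section{The main result}\label{secmain}

It remains to combine the preceding sections.

\begin{theorem}\label{maintheorem}
Let $\rho$ be an $M\times N$ NPT state of rank $r$.
\begin{enumerate}[(i)]
\item If $r\leqslant\max(M,N)+1$, then $\rho$ is $1$-distillable. More generally, if $k\geqslant2$ and $r\leqslant\max(M,N)+k-1$, then $\ip{\psi}{\rho^{T_2}\psi}<0$ for some $\psi$ of Schmidt rank at most $k$.
\item If $r\leqslant M+N-2$ and $\Ker\rho$ contains finitely many product vectors up to scalars, then $\rho$ is $1$-distillable.
\end{enumerate}
Both bounds are optimal for every fixed number of copies. Namely, for $2\leqslant k<\min(M,N)$ and $n\geqslant1$, there are $M\times N$ NPT states with a $k$-copositive $n$-th tensor power, one of rank $\max(M,N)+k$, and one of rank $M+N-1$ with no product vector in its kernel.
\begin{proof}
By symmetry, we may assume that $M\leqslant N$.

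For (i), suppose that $r\leqslant N+k-1$ and that $\rho$ is $k$-copositive. As $k\geqslant2$, Proposition \ref{propreduce} applies and gives a subspace $V$ of dimension at most $k$. By \eqref{eqreduce}, any vector $\psi$ differs from some $\psi'\in V\otimes\C^N$ by an element of $\Ker\rho^{T_2}$. The Schmidt rank of $\psi'$ is at most $k$, so
\[
\ip{\psi}{\rho^{T_2}\psi}=\ip{\psi'}{\rho^{T_2}\psi'}\geqslant0 .
\]
This contradicts the assumption that $\rho$ is NPT. Part (ii) is a restatement of Corollary \ref{corfinite}.

The state of rank $M+N-1$ is given by Proposition \ref{propfamily}. With both local dimensions equal to $k+1$, that proposition gives a state of rank $2k+1$. Lemma \ref{lempad} turns it into an $M\times N$ state of rank $(2k+1)+N-(k+1)=N+k$ with the required properties.
\end{proof}
\end{theorem}

The proof does not use the rank bounds of \cite{HSTT,CD11,CD16}, and it recovers all three. It also shows that the study of distillability at rank five, pursued for two qutrits in \cite{CD16,LSCL}, need not consider any other system.

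\begin{corollary}
An NPT state of rank at most five that is not $1$-distillable is a $3\times3$ state of rank exactly five.
\begin{proof}
We must have $\min(M,N)\geqslant3$, since otherwise all vectors have Schmidt rank at most two. Theorem \ref{maintheorem} then gives $5\geqslant r\geqslant\max(M,N)+2\geqslant5$.
\end{proof}
\end{corollary}

\begin{remark}\label{remallcopies}
The parameter $\varepsilon$ in Proposition \ref{propfamily} depends on $n$, so we have not shown that any of the states \eqref{eqfamily} is bound entangled. According to \cite{Faisal}, there is an NPT bound entangled state on $\C^3\otimes\C^3$. Given this result, Lemma \ref{lempad} and Theorem \ref{maintheorem} place the lowest rank of an $M\times N$ NPT bound entangled state between $\max(M,N)+2$ and $\max(M,N)+6$, for all $M,N\geqslant3$. Nothing else in this paper depends on \cite{Faisal}.
\end{remark}

\section*{Conclusion}

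Up to rank $\max(M,N)+1$, a bipartite state is distillable exactly when its partial transpose is not positive, and one copy suffices to see it. From rank $\max(M,N)+2$ on, with $M,N\geqslant3$, no fixed number of copies suffices for all NPT states. The lower bound rests on the orthogonality relation used in \cite{Sk13} to prove transversality for two qutrits. Applied to all orders along a curve, that relation takes the place of transversality in arbitrary dimensions.

The main question left is whether rank $\max(M,N)+2$ admits NPT states that are undistillable from every number of copies. For two qutrits this was conjectured in \cite{CD16}, and by Lemma \ref{lempad} that case would imply all the others. The states \eqref{eqfamily} are simple candidates.

\begin{thebibliography}{99}

\bibitem{HHH98} M.~Horodecki, P.~Horodecki and R.~Horodecki, \emph{Mixed-state entanglement and distillation: Is there a ``bound'' entanglement in nature?}, Phys. Rev. Lett. 80 (1998), 5239.

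\bibitem{Faisal} I.~Faisal, \emph{Bound entanglement with negative partial transpose exists in every local dimension at least three}, arXiv:2611.34921 (2026).

\bibitem{HSTT} P.~Horodecki, J.~A. Smolin, B.~M. Terhal and A.~V. Thapliyal, \emph{Rank two bipartite bound entangled states do not exist}, Theoret. Comput. Sci. 292 (2003), 589.

\bibitem{CD11} L.~Chen and D.~\v{Z}. {\DJ}okovi\'c, \emph{Distillability and PPT entanglement of low-rank quantum states}, J. Phys. A 44 (2011), 285303.

\bibitem{CD16} L.~Chen and D.~\v{Z}. {\DJ}okovi\'c, \emph{Distillability of non-positive-partial-transpose bipartite quantum states of rank four}, Phys. Rev. A 94 (2016), 052318.

\bibitem{DC23} T.~Ding and L.~Chen, \emph{Entanglement distillation in terms of Schmidt rank and matrix rank}, Quantum Inf. Process. (2023).

\bibitem{Sk13} {\L}.~Skowronek, \emph{A few algebraic problems in the theory of quantum entanglement}, PhD thesis, Jagiellonian University, arXiv:1305.2435 (2013).

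\bibitem{Sk11} {\L}.~Skowronek, \emph{Three-by-three bound entanglement with general unextendible product bases}, J. Math. Phys. 52 (2011), 122202.

\bibitem{DSSTT} D.~P. DiVincenzo, P.~W. Shor, J.~A. Smolin, B.~M. Terhal and A.~V. Thapliyal, \emph{Evidence for bound entangled states with negative partial transpose}, Phys. Rev. A 61 (2000), 062312.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977, Sections I.6, I.7 and Appendix B.

\bibitem{HHMS} L.~O. Hansen, A.~Hauge, J.~Myrheim and P.~{\O}. Sollid, \emph{Low rank positive partial transpose states and their relation to product vectors}, arXiv:1104.1519 (2011).

\bibitem{Moore} J.~D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. 44 (1977), 449.

\bibitem{CD13} L.~Chen and D.~\v{Z}. {\DJ}okovi\'c, \emph{Properties and construction of extreme bipartite states having positive partial transpose}, Comm. Math. Phys. 323 (2013), 241; arXiv:1203.1364.

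\bibitem{DCLB} W.~D\"ur, J.~I. Cirac, M.~Lewenstein and D.~Bru{\ss}, \emph{Distillability and partial transposition in bipartite systems}, Phys. Rev. A 61 (2000), 062313.

\bibitem{LSCL} Y.~Lei, Z.~Song, L.~Chen and M.~Liu, \emph{Entanglement distillation of some rank-five symmetric NPT states in two-qutrit systems}, arXiv:2608.03710 (2026).

\end{thebibliography}
\end{document}
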